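# Bose-Einstein Condensation in a Constant Magnetic Field and a Periodic Background

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which constant magnetic fields allow a critical temperature for noninteracting charged bosons in a three-dimensional periodic background. If the flux through some face of the unit cell is an irrational multiple of the flux quantum, there is no condensation for any periodic potential: all occupation numbers stay bounded as the volume grows. If the three fluxes are rational and the potential is generic, there is a positive critical temperature, below which a single orbital is macroscopically occupied. Thus in a generic background condensation occurs if and only if the fluxes are rational. We also bound the characteristic temperature of weak condensation in a finite box, and extend the criterion for a critical temperature to relativistic scalar and vector particles.

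## 1. Introduction

Whether an ideal Bose gas condenses depends on how many one-particle states lie just above the ground state. For charged particles this number is affected both by an applied field and by the background that neutralizes the gas. The background is often a crystal rather than a uniform medium. We shall represent it by a static periodic potential and neglect the interaction among the bosons.

For a uniform background, Schafroth [1] found that a constant magnetic field removes Bose-Einstein condensation (BEC), and Angelescu and Corciovei [2] proved this rigorously. Perez Rojas [3], and later Perez Rojas and Villegas-Lelovski [4], separated two criteria. The *strong* one asks for a critical temperature. The *weak* one asks for a finite fraction of the particles in or near the ground state. They argued that the weak criterion holds, in a sample of length $L$, below a characteristic temperature $T_d\propto 1/L$. Weak condensation was studied further by Delgado, Bargueño and Sols [5] and, with rotation, by Siri and Sadooghi [6].

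The work closest to ours is that of Briet, Cornean and Zagrebnov [7]. They showed that particular periodic potentials, in a field commensurate with the lattice, restore a finite critical density. As far as we know, it has remained undecided which fields allow this, and whether it is typical or exceptional. We answer both questions.

We put $\hbar=2M=1$, absorb $e/c$ in the field $B\neq0$, and measure $T$ in energy units. The one-particle Hamiltonian is

$$H=\Pi^2+V(x),\qquad \Pi=-i\nabla-A(x),\qquad A(x)=\tfrac12B\times x. \tag{1}$$

Here $V$ belongs to the space $X$ of real continuous functions periodic under a lattice $\Gamma$, with the supremum norm. The lattice has basis $a_1,a_2,a_3$ and cell volume $v$. The fluxes through the faces of the cell are

$$\alpha_3=B\cdot(a_1\times a_2)/2\pi\quad\text{and cyclically}. \tag{2}$$

We call $B$ *commensurate* if all three are rational. We shall prove the following.

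1) *If $B$ is incommensurate, then for every $V\in X$ the critical density is infinite at all $T>0$. At any fixed density and temperature, the occupation numbers are bounded uniformly in the volume.*

2) *There is a dense $G_\delta$ subset of $X$ such that, for every $V$ in it, every commensurate $B$ and every density, the gas has a critical temperature $0<T_c<\infty$. Below $T_c$ the lowest orbital holds a finite fraction of the particles.*

No restriction is placed on the strength of $V$, or on the strength or direction of $B$.

The importance of rational flux for Bloch particles is known from Zak [8] and Hofstadter [9]. Spodyneiko [10] used magnetic translations to exclude symmetry breaking in the lowest Landau level of a translation invariant system. Statement 1) rests on an uncertainty inequality for the discrete translations that survive in a crystal.

Statement 2) requires a finite effective mass at the bottom of the spectrum. Without a field this always holds, as shown by Kirsch and Simon [11]. Also without a field, Klopp and Ralston [12] proved that gap edges are generically simple, and Tao and Yang [13] recently proved that they are generically nondegenerate. For planar Landau Hamiltonians with rational flux, Danilov [14] proved generic absolute continuity. These results do not give what is needed here, so we supply a proof.

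The paper is organized as follows. Section 2 sets up the usual criterion for BEC. Section 3 proves a two-dimensional inequality, which is applied in section 4 to obtain 1). Section 5 proves 2). Section 6 treats re-entrance and relativistic particles, and section 7 contains the conclusions.

## 2. The usual criterion for condensation

Let $E_0$ be the bottom of the spectrum of $H$ in all of space. For an integer $L\ge2$, confine the gas by Dirichlet walls to
$$\Lambda_L=\Big\{\sum_j s_ja_j:\ 0<s_j<L\Big\}.$$
Write the eigenvalues as $E_0+\epsilon_i$, with $0\le\epsilon_1\le\epsilon_2\le\dots$, and let $I_L(\epsilon)$ be the number of $\epsilon_i\le\epsilon$ per unit volume.

The magnetic translations

$$(U_y\psi)(x)=e^{iA(y)\cdot x}\psi(x-y),\qquad U_yU_{y'}=e^{\frac i2B\cdot(y\times y')}U_{y+y'} \tag{3}$$

commute with $\Pi$ for all $y$, and with $H$ for $y\in\Gamma$. Lattice translates of a box therefore have the same spectrum, and Dirichlet bracketing gives $I_{L'}\ge(\lfloor L'/L\rfloor L/L')^3I_L$. Hence the integrated density of states is
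$$I=\lim_LI_L=\sup_LI_L .$$
The diamagnetic bound on the heat kernel gives $I(\epsilon)\le C(1+\epsilon)^{3/2}$.

We work in the grand canonical ensemble. The density $N$ fixes the chemical potential $\mu$ through

$$N=\frac1{vL^3}\sum_in_i,\qquad n_i=\frac1{e^{(E_0+\epsilon_i-\mu)/T}-1}. \tag{4}$$

Put $w(\epsilon)=[4T\sinh^2(\epsilon/2T)]^{-1}$, so that $\int_\epsilon^\infty w=(e^{\epsilon/T}-1)^{-1}$. The critical density and critical temperature are

$$N_c(T)=\int_0^\infty I(\epsilon)w(\epsilon)\,d\epsilon,\qquad T_c=\sup\{T:N_c(T)<N\}, \tag{5}$$

with $T_c=0$ if the set is empty. Since $E_0-\mu\le T\ln(1+1/n_1)\le T/n_1$, we have

$$N\ge\int_0^\infty I_L(\epsilon)\,w(\epsilon+T/n_1)\,d\epsilon. \tag{6}$$

By Fatou's lemma, the largest occupation number $n_1$ stays bounded as $L\to\infty$ whenever $N<N_c(T)$.

We shall need a trial function, obtained by the standard localization formula [15]. Define $b_j$ by $b_i\cdot a_j=\delta_{ij}$, and put $\kappa=3\pi^2\sum_j|b_j|^2$. For every integer $R\ge1$ there is a normalized $\psi\in H^1$, vanishing outside a translate of $\Lambda_R$, such that

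$$\langle\psi,(H-E_0)\psi\rangle\le\frac{\kappa}{2R^2}. \tag{7}$$

Indeed, let $\chi$ be the normalized function proportional to $\prod_j\sin(\pi b_j\cdot x/R)$ in $\Lambda_R$ and zero outside. Then $\int|\nabla\chi|^2=\kappa/3R^2$. With $\chi_y(x)=\chi(x-y)$, any normalized $\phi\in C_c^\infty$ satisfies $\int\|\chi_y\phi\|^2d^3y=1$ and
$$\int\langle\chi_y\phi,(H-E_0)\chi_y\phi\rangle\,d^3y=\langle\phi,(H-E_0)\phi\rangle+\frac\kappa{3R^2}.$$
Choose $\phi$ so that the first term on the right is at most $\kappa/6R^2$. Then some $\chi_y\phi$, once normalized, satisfies (7).

Suppose now that

$$I(\epsilon)\le C\epsilon^{3/2}\qquad(\epsilon>0). \tag{8}$$

Then $N_c(T)$ is finite and increases continuously from $0$ to $\infty$, so $0<T_c<\infty$.

Taking $R=L-1$ in (7) and translating into the box gives $\epsilon_1\le2\kappa/L^2$. Put $\delta=4\kappa/L^2$. The number of orbitals with $\epsilon_i\le\delta$ is at most $vL^3C\delta^{3/2}=K_0$, which is independent of $L$. The remaining orbitals hold a density of at most
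$$\int_\delta^\infty I(\epsilon)\,w(\epsilon-\epsilon_1)\,d\epsilon .$$
This tends to $N_c$ by dominated convergence, because $\epsilon-\epsilon_1\ge\epsilon/2$ on the range of integration. Consequently, for $T<T_c$,

$$\liminf_{L\to\infty}\frac{n_1}{vL^3}\ge\frac{N-N_c(T)}{K_0}>0. \tag{9}$$

We conclude that (8) implies the strong criterion together with a macroscopically occupied orbital.

## 3. The two-dimensional case

Two magnetic translations along the edges of a face obey $YZ=e^{2\pi i\alpha}ZY$. We show that this relation alone prevents a state from resembling too many of its translates.

By a *denominator* of $\alpha$ we mean the denominator of a convergent of its continued fraction. An irrational number has infinitely many. If $q$ is a denominator, and $q_1<q_2<\dots$ are the distinct ones, then [16]

$$\operatorname{dist}(j\alpha,\mathbb Z)\ge\frac1{2q}\quad(0<j<q),\qquad q_{n+2}\ge2q_n. \tag{10}$$

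Let $Y,Z$ be unitary operators with the above commutation relation, and let $\phi,\psi$ be unit vectors. Write $Z=\int e^{2\pi i\theta}Q(d\theta)$ on $\mathbb R/\mathbb Z$. Then $Y^mQ(\Delta)Y^{-m}=Q(\Delta-m\alpha)$ for any arc $\Delta$.

Put $c_{mn}=\langle\phi,Y^mZ^n\psi\rangle$ and $\Delta_\theta=[\theta,\theta+1/2q)$. The Fourier coefficients of the function $\theta\mapsto\langle\phi,Y^mQ(\Delta_\theta)\psi\rangle$ have moduli
$$|c_{mn}|\,\Big|\frac{\sin(\pi n/2q)}{\pi n}\Big|,$$
and the last factor is at least $1/\pi q$ for $|n|<q$. We apply Parseval's identity, as in Gallagher's lemma [17], and then the Schwarz inequality:

$$\sum_{|n|<q}|c_{mn}|^2\le\pi^2q^2\int_0^1\|Q(\Delta_\theta-m\alpha)\phi\|^2\,\|Q(\Delta_\theta)\psi\|^2\,d\theta .$$

By (10), the arcs $\Delta_\theta-m\alpha$ for $q$ consecutive values of $m$ are disjoint. The first factor in the integrand, summed over $|m|<q$, is therefore at most $2$. The second factor has integral $1/2q$. We conclude that

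$$\sum_{|m|,|n|<q}|\langle\phi,Y^mZ^n\psi\rangle|^2\le\pi^2q. \tag{11}$$

For commuting operators this sum can be of order $q^2$. The gain of one power of $q$ is what destroys condensation.

## 4. The incommensurate field case

Let $\alpha$ be any one of the fluxes, say $\alpha_3$. For the moment it may be rational. Let $q\le L/2$ be a denominator of $\alpha$, put $e_q=\kappa/q^2$, and take $\psi$ from (7) with $R=q$.

The overlap of $\psi$ with its translate by $ma_1+na_2+la_3$ vanishes unless $|m|,|n|,|l|<q$. For each $l$, apply (11) with $Y=U_{a_1}$, $Z=U_{a_2}$ and $\phi=U_{-la_3}\psi$. Summing over $l$ gives

$$\sum_{\gamma\in\Gamma}|\langle\psi,U_\gamma\psi\rangle|^2\le2\pi^2q^2. \tag{12}$$

A number $\mathcal M\ge(L-q)^3\ge L^3/8$ of the translates $U_\gamma\psi$ fit inside $\Lambda_L$. Let $F$ be the sum of the projectors on them. By (12), $\operatorname{Tr}F^2\le2\pi^2q^2\mathcal M$.

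Let $P$ project on the orbitals of the box with $\epsilon_i\le e_q$. Each translate has mean energy at most $e_q/2$ above $E_0$, and all $\epsilon_i$ are nonnegative. So at least half the weight of each translate lies in the range of $P$, and

$$\mathcal M/2\le\operatorname{Tr}PF\le(\operatorname{Tr}P)^{1/2}(\operatorname{Tr}F^2)^{1/2}.$$

It follows that

$$I(e_q)\ge I_L(e_q)\ge\frac{e_q}{64\pi^2\kappa v}. \tag{13}$$

At each of these energies the gas has, up to a constant, at least the density of states of a free two-dimensional gas.

Suppose now that $T/n_1\le e_q\le T/5$. For $e_q<\epsilon<4e_q$ we then have
$$w(\epsilon+T/n_1)\ge\frac{T}{1.1\,(\epsilon+e_q)^2}.$$
By (13), this interval contributes at least $2c_0T$ to the integral (6), where
$$c_0=(512\pi^2\kappa v)^{-1}.$$
By the second inequality of (10), no energy lies in more than two such intervals. We obtain

$$\boxed{\;N\ge c_0T\cdot\#\Big\{\text{denominators }q:\ \frac{5\kappa}T\le q^2\le\min\Big(\frac{L^2}4,\frac{\kappa n_1}T\Big)\Big\}.\;} \tag{14}$$

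The same estimate applied to (5) gives

$$N_c(T)\ge c_0T\cdot\#\{\text{denominators }q:\ q^2\ge5\kappa/T\}. \tag{15}$$

The constants depend only on the lattice basis. They involve neither $V$ nor $B$.

If $\alpha$ is irrational, (15) gives $N_c(T)=\infty$ for all $T>0$. Choose $q_*$ so that more than $N/c_0T$ denominators lie between $\sqrt{5\kappa/T}$ and $q_*$. Then (14) forces
$$n_i\le n_1<Tq_*^2/\kappa\qquad\text{for all } i \text{ and all } L\ge2q_* .$$
This proves statement 1). In particular, no family of $o(L^3)$ orbitals holds a finite fraction of the particles.

Inequality (14) also limits weak condensation in a finite sample. The ground state considered in [4], the lowest Landau level at zero longitudinal momentum, consists of $O(L^2)$ orbitals. Suppose that any $O(L^2)$ orbitals hold a fixed fraction of the particles. Then $n_1\ge cL$.

By Lévy's theorem [16], almost every $\alpha$ has asymptotically $(12\ln2/\pi^2)\ln x$ denominators below $x$. For bounded $T\ge3N/(c_0\ln L)$, the count in (14) is therefore at least $(0.42-o(1))\ln L$, which is impossible for large $L$. Thus, for almost every field and in any bounded range of temperatures, weak condensation in a large box requires

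$$T<\frac{3N}{c_0\ln L}, \tag{16}$$

whatever the periodic potential.

The power of $e_q$ in (13) cannot be improved. Take $B$ along $x_3$ and $V=\lambda\cos(2\pi x_1/a)$, a class of potentials studied in [18]. The lowest band is
$$|B|+k_3^2+\lambda e^{-\pi^2/a^2|B|}\cos\frac{2\pi k_2}{a|B|}+O(\lambda^2).$$
For small $\lambda\neq0$ its minima are nondegenerate, so $I(\epsilon)$ is asymptotically proportional to $\epsilon$. The period along $x_2$ is arbitrary, so this example occurs at every nonzero flux. It also shows that "generic" cannot be replaced by "nonconstant" in statement 2).

## 5. The commensurate field case

Fix a commensurate $B$ and a positive integer $s$ such that all $s\alpha_j$ are even. The phase in (3) is then trivial for $y\in s\Gamma$ and $y'\in\Gamma$. Let $\mathfrak h$ be the space of functions fixed by all $U_\gamma$ with $\gamma\in s\Gamma$, with the norm of $L^2(\Lambda_s)$. The Bloch fibres of $H$ are the operators

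$$H(V,k)=(\Pi+k)^2+V\quad\text{on }\mathfrak h. \tag{17}$$

They have compact resolvent. If $E(V,k)$ is the lowest eigenvalue, then $E_0(V)=\min_kE(V,k)$, where $k$ ranges over the closed Brillouin zone of $s\Gamma$.

All $U_\gamma$ with $\gamma\in\Gamma$ act unitarily on $\mathfrak h$ and commute with (17). We call an operator *invariant* if it commutes with them. They can force eigenvalues to be multiple, so the natural substitute for simplicity is irreducibility.

Call $V$ *regular* if at each minimum point of $E(V,\cdot)$ the lowest eigenspace is irreducible under the $U_\gamma$ and the Hessian of $E(V,\cdot)$ is positive definite. By Schur's lemma an irreducible eigenvalue does not split when $(V,k)$ varies slightly, so it is smooth there and the Hessian is defined.

A regular potential has finitely many minimum points, and the regular potentials form an open set in $X$. The function $I$ does not depend on the boundary conditions [19], and at its points of continuity it equals
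$$(2\pi)^{-3}\int\#\{\text{eigenvalues of }H(V,k)\le E_0+\epsilon\}\,d^3k .$$
Hence regular potentials satisfy (8). It remains to show that they are dense.

Potentials constant on some ball are dense in $X$. Fix one, $V_0$, equal to a constant $V_O$ on an open ball $O$ whose lattice translates are disjoint. We shall find regular potentials arbitrarily close to $V_0$.

Let $k_0$ be a minimum point of $E(V_0,\cdot)$, and let $P_0$ project on the lowest eigenspace there. Let $P=P(V,k)$ be the Riesz projector continuing $P_0$, which is analytic for $(V,k)$ near $(V_0,k_0)$. Let $\mathcal S$ be the real vector space of invariant Hermitian operators on $\operatorname{Ran}P_0$.

The map $S\mapsto PSP$ is a bijection from $\mathcal S$ onto the invariant Hermitian operators on $\operatorname{Ran}P$, and it preserves positivity in both directions. Denote by $n(V,k,S)$ the diagonal of the kernel of $PSP$, a $\Gamma$-periodic function. Its variation along a direction $(\xi,S')\in\mathbb R^3\times\mathcal S$ is

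$$\nu(V,p)=\xi\cdot\nabla_kn(V,k,S)+n(V,k,S'),\qquad p=(k,S,\xi,S'). \tag{18}$$

The proof has three steps. We first show that $\nu$ responds to changes of $V$ in infinitely many independent ways. It then follows that $\nu$ can be prevented from vanishing. Finally, concavity of $E_0(V)$ turns this into a positive Hessian.

### The response of the density

We show that *if $k=k_0$, $S\ne0$ and $(\xi,S')\ne0$, then the linear map $W\mapsto\partial_W\nu(V_0,p)$ on $X$ has infinite rank.* In this step $E_0$ means $E_0(V_0)$.

Take an orthonormal basis $\phi_a$ of $\operatorname{Ran}P_0$ and put $f_a=e^{ik\cdot x}P(V,k)\phi_a$. These functions satisfy
$$(\Pi^2+V-E_0)f_a=\sum_bM_{ab}(V,k)f_b ,$$
with $M$ analytic and $M(V_0,k_0)=0$.

Also $\nabla_kM(V_0,k_0)=0$. Indeed, this derivative represents $2P_0(\Pi+k_0)P_0$. If it were nonzero, a small change of $k$ would bring the energy of some vector in $\operatorname{Ran}P_0$ below $E_0$.

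Let $g_a(V)$ be the combined list of the $f_a$ and the $\xi\cdot\nabla_kf_a$ at $k=k_0$. Then

$$(\Pi^2+V-E_0)g_a=\sum_b\hat M_{ab}(V)g_b,\qquad\hat M(V_0)=0. \tag{19}$$

Moreover $\nu=\sum\sigma_{ab}g_a\bar g_b$, where $\sigma=\begin{pmatrix}S'&S\\S&0\end{pmatrix}$ is Hermitian. At $V=V_0$ define

$$K(x,y)=\sum\sigma_{ab}\,g_a(x)\overline{g_b(y)},\qquad\tilde K(x,y)=e^{-iA(y)\cdot x}K(x,y). \tag{20}$$

Both kernels are Hermitian. Both are real analytic on $O\times O$, because the $g_a$ solve an elliptic equation with analytic coefficients in $O$.

**(a) $K$ is not identically zero on $O\times O$.** Otherwise, unique continuation [20] in each variable would make it vanish everywhere. But
$$K(x,y)=e^{ik_0\cdot(x-y)}\big[\,i\xi\cdot(x-y)\,S(x,y)+K_1(x,y)\,\big],$$
where $S(x,y)$ is the kernel of $S$ and $K_1$ is that of $\xi\cdot\nabla_k(PSP)+S'$. These two kernels are fixed by $U_\gamma$ acting on $x$, for $\gamma\in s\Gamma$. Applying $U_\gamma$ to the bracket gives $(\xi\cdot\gamma)S=0$ for all such $\gamma$. So $\xi=0$, and then $S'=0$, contrary to hypothesis.

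**(b) Finite rank implies $\operatorname{Re}\tilde K=0$ on $O\times O$.** By (19), the variations $h_a=\partial_Wg_a$ at $V_0$ obey

$$(\Pi^2+V_0-E_0)h_a=-Wg_a+\sum_b(\partial_W\hat M_{ab})g_b,\qquad\partial_W\nu=2\operatorname{Re}\sum\sigma_{ab}h_a\bar g_b. \tag{21}$$

We have
$$\partial_WP=\frac1{2\pi i}\oint(z-H(V_0,k))^{-1}\,W\,(z-H(V_0,k))^{-1}\,dz .$$
The resolvent and its $k$-derivative map $L^2$ boundedly into $H^2\subset L^\infty$, and by duality $L^1$ into $L^2$. Therefore $\|h_a\|_{L^2(O)}\le C\|W\|_{L^1(\Lambda_s)}$.

Let $W\ge0$ approach a periodic array of delta functions at $y+\Gamma$, with $y\in O$. Along a subsequence the $h_a$ converge weakly in $L^2(O)$. The limits solve (21) in $O$ with source $-g_a(y)\delta_y$ plus a linear combination of the smooth functions $g_b$. Let $\nu^y$ be the corresponding limit of $\partial_W\nu$. It is smooth in $O\setminus\{y\}$.

Let $G$ be the Dirichlet Green function of $-\Delta+|A|^2+V_O-E_0$ on a small ball, with its pole at the centre $0$. It is real and invariant under rotations about $B$, and $G(r)=(1+o(1))/4\pi|r|$. Rotation invariance gives $A\cdot\nabla G=0$. Thus $U_yG$ is a fundamental solution of $\Pi^2+V_O-E_0$ with pole $y$. By elliptic regularity, near $y$,

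$$\nu^y(x)=-2\,G(x-y)\operatorname{Re}\tilde K(x,y)+\text{a smooth function}. \tag{22}$$

Assume that the rank is finite. The range, restricted to $O$, is then closed and contains every $\nu^y$. Functions singular at distinct points are linearly independent, so (22) is smooth at $x=y$ for all but finitely many $y$.

Fix such a $y$. If the analytic function $\operatorname{Re}\tilde K(\cdot,y)$ were not identically zero, it would have a leading Taylor term $t(r)$ of some degree $m$, where $r=x-y$. For $m=0$, (22) would be unbounded. For $m\ge1$, smoothness would make $t(r)/|r|$ a homogeneous polynomial of degree $m-1$. This is impossible, since its parity is $(-1)^m$. Hence $\operatorname{Re}\tilde K(\cdot,y)=0$, and by continuity this holds for all $y\in O$.

**(c) $\operatorname{Re}\tilde K=0$ implies $K=0$ on $O\times O$.** As a function of $x$, the kernel $\tilde K$ satisfies
$$\big(-\Delta_x+2iA(r)\cdot\nabla_x+|A(r)|^2+V_O-E_0\big)\tilde K=0,\qquad r=x-y.$$
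If $\tilde K$ is purely imaginary, the real part of this equation reads $A(r)\cdot\nabla_x\tilde K=0$. Hermiticity gives the same with $\nabla_y$.

So $\tilde K$ is annihilated by $A(r)\cdot\nabla_x$, by $A(r)\cdot(\nabla_x+\nabla_y)$, and by their commutator $A(A(r))\cdot(\nabla_x+\nabla_y)$. The vectors $A(r)$ and $A(A(r))$ span the plane normal to $B$ unless $r$ is parallel to $B$. Take the third axis along $B$. By continuity, $(\partial_{x_j}+\partial_{y_j})\tilde K=0$ throughout $O\times O$ for $j=1,2$. In terms of $K$ this is

$$\big(\partial_{x_j}+iA_j(x)\big)K=-\big(\partial_{y_j}-iA_j(y)\big)K. \tag{23}$$

The functions $K(\cdot,y)$, $y\in O$, span a finite-dimensional space, which also contains their $y$-derivatives. By (23), this space is invariant under $D_j=\partial_j+iA_j$ for $j=1,2$. But $[D_1,D_2]=i|B|$, and a commutator of matrices has zero trace. The space is therefore $\{0\}$.

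Together, (a), (b) and (c) show that the rank is infinite.

### Removal of the exceptional potentials

We now use a dimension count of the kind familiar from generic eigenvalue problems [21]. Let $d$ be the dimension of the space of parameters $p$, and consider the compact set
$$k=k_0,\qquad S\ge0,\qquad\operatorname{Tr}S=1,\qquad|\xi|^2+\|S'\|^2=1 .$$
At each of its points, infinite rank provides $W_1,\dots,W_{d+1}$ and $W'_1,\dots,W'_{d+1}$ in $X$ such that the matrix $\int_{\Lambda_s}W'_i\,\partial_{W_j}\nu$ is invertible. The matrix remains invertible for nearby $(V,p)$.

Finitely many such neighbourhoods cover the compact set. They also cover the corresponding sets for all $k$ near $k_0$. Finitely many of these neighbourhoods in $k$ cover the minimum points of $E(V_0,\cdot)$, and hence those of $E(V,\cdot)$ for $V$ close to $V_0$. Let $\mathcal W\subset X$ be the finite-dimensional span of all the $W_j$ and $W_i'$ so chosen, with a Euclidean norm.

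In each neighbourhood, the $d+1$ equations $\int W'_i\,\nu(V_0+W,p)=0$ define a submanifold of $\mathcal W\times\mathbb R^d$ of dimension $\dim\mathcal W-1$. Its projection on $\mathcal W$ has measure zero.

Thus, for almost every small $W\in\mathcal W$, the potential $V=V_0+W$ has the following property. Each minimum point $k_1$ of $E(V,\cdot)$ is close to one of the chosen $k_0$, and for that $k_0$

$$W'\mapsto\int_{\Lambda_s} W'\,\nu(V,k_1,S,\xi,S')\quad\text{is a nonzero functional on }\mathcal W \tag{24}$$

whenever $S\ge0$, $S\ne0$ and $(\xi,S')\ne0$. The normalizations of $S$ and $(\xi,S')$ have been removed by scaling.

### Positivity of the effective mass

The function $W\mapsto E_0(V_0+W)$ is an infimum of affine functions, so it is concave. It is also Lipschitz. By Alexandrov's theorem [22], it has a second-order Taylor expansion at almost every point of $\mathcal W$.

Choose an arbitrarily small $W$ for which both this expansion and (24) hold, and put $V=V_0+W$. There are then $m_0\in\mathcal W^*$ and $C>0$ with
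$$E_0(V+W')\ge E_0(V)+m_0(W')-C|W'|^2\qquad(W'\in\mathcal W).$$

Let $\omega$ be a density matrix on the lowest eigenspace of $H(V,k)$, and put $m_\omega(W')=\operatorname{Tr}\omega W'$. The variational principle gives $E_0(V+W')\le E(V,k)+m_\omega(W')$. Combining the two inequalities and optimizing over $W'$, we find

$$E(V,k)-E_0(V)\ge\frac{|m_\omega-m_0|^2}{4C}. \tag{25}$$

At a minimum point $k_1$, every such $\omega$ therefore has $m_\omega=m_0$. The lowest eigenspace lies in $\operatorname{Ran}P(V,k_1)$. If it were reducible, it would carry two different invariant density matrices. Their difference would be $PS'P$ with $S'\ne0$, contradicting (24) with $\xi=0$. So the eigenspace is irreducible.

For $k$ near $k_1$, the normalized projector $\omega(k)$ on the lowest eigenspace is then smooth. It equals $PS(k)P$ with $S(k)\ge0$ smooth. The derivative of $m_{\omega(k)}$ at $k_1$ along $\xi\neq0$ is the functional (24), with $S=S(k_1)$ and $S'=\xi\cdot\nabla S(k_1)$. Hence $|m_{\omega(k)}-m_0|\ge c|k-k_1|$ near $k_1$, and (25) yields
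$$E(V,k)-E_0(V)\ge c'|k-k_1|^2 .$$
The Hessian is positive definite, and $V$ is regular.

We conclude that, for each commensurate $B$, the regular potentials are open and dense in $X$. There are countably many commensurate fields. By Baire's theorem, the potentials regular for all of them form a dense $G_\delta$ set. Together with (8) and (9), this proves statement 2).

The argument also applies in the Fréchet space of smooth periodic potentials whose derivatives of all positive orders vanish at the origin. That space is dense in $X$, and potentials constant near the origin are dense in it. Hence there are arbitrarily weak $C^\infty$ potentials for which statement 2) holds.

## 6. Re-entrance and the relativistic case

It was suggested in [4] that condensation, destroyed by moderate fields, reappears in very strong ones. In a generic crystal re-entrance takes an exact form. As $B$ increases along a lattice direction, $T_c$ is positive on a dense countable set of field strengths, including arbitrarily large ones, and vanishes at all the others.

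Any finite number of denominators of an irrational $\alpha$ are shared by all nearby fluxes. It follows from (15) that $T_c(B)\to0$ whenever $B$ approaches an incommensurate field. For a generic background, $T_c$ is thus continuous at every incommensurate field and discontinuous at every commensurate one. A finite box smooths this dependence, as reflected in (14), where only denominators up to $L/2$ enter.

For relativistic particles we put $\hbar=c=1$ and let $V$ be a periodic correction to the squared mass. We take the one-particle energy to be
$$\sqrt{M^2+H-2\tau|B|},$$
with $\tau=0$ for scalars and $\tau=0,\pm1$ for vectors. For $V=0$ these are the spectra used in [4]. Assume that the lowest energy $M_*$ is positive.

The critical net charge density is the integral, against $dI(\epsilon)$, of the particle minus the antiparticle occupation at $\mu=M_*$, summed over $\tau$. This integrand is positive, behaves as $2M_*T/\epsilon$ when $\epsilon\to0$, and decays exponentially in $\sqrt\epsilon$. The critical charge density is therefore finite exactly when $\int_{[0,1]}dI(\epsilon)/\epsilon$ is finite. The same condition governs (5).

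Thus, for both scalar and vector particles, the critical charge density is infinite in every incommensurate field. In a generic background it is finite in every commensurate one.

## 7. Conclusions

A generic periodic background turns the diffuse condensation of [3, 4] into a true phase transition exactly when the magnetic flux through each face of the cell is rational. At irrational flux no periodic potential can do so. Each continued fraction denominator beyond the thermal scale then adds a fixed amount to the density that the excited states can hold. The examples of [7] are instances of a general rule, and commensurability is necessary for them.

These results concern the ideal gas in a prescribed uniform field. We have not treated interactions or self-consistent magnetization. Our proof of statement 2) also gives no explicit lower bound on $T_c$ at a given rational flux.
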